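# The Bethe ansatz for labelled sticky Brownian motions on the line and the circle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brockington and Warren found the transition density of the order statistics of $n$ uniform sticky Brownian motions on the line. We find the transition density of the full labelled process, both on the line and on the circle, and prove a Gaussian upper bound for it. On the circle we prove that the Bethe ansatz is complete for symmetric functions, and we compute the spectral gap exactly. Finally, we show that the uniform characteristic measure is the only one whose $n$-point motions are all reversible, and the only one for which they are all solved by the Bethe ansatz.

## 1. Introduction

### 1.1 The model

Fix $n\ge2$ and $L\in(0,\infty]$. Write $a\equiv b$ if $a-b\in L\mathbb Z$; for $L=\infty$ this means $a=b$.

The *clusters* of $x\in\mathbb R^n$ are the classes of indices under the relation $x_i\equiv x_j$. The hyperplanes on which $x_i\equiv x_j$ for some $i\ne j$ are *walls*. They cut $\mathbb R^n$ into relatively open *faces*, and the faces of dimension $n$ are *alcoves*. A function is *piecewise smooth* if it is continuous on $\mathbb R^n$ and $C^\infty$ on the closure of each alcove.

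Let $\nu\neq0$ be a finite measure on $[0,1]$, and put $\theta=2\nu([0,1])$. For $i,j\ge1$ let
$$c_{i,j}=\int x^{i-1}(1-x)^{j-1}\nu(dx).$$
Extend this by $c_{1,0}=c_{0,1}=0$ and $c_{i,j}=c_{i+1,j}+c_{i,j+1}$. Define
$$Gf(x)=\sum_{B\text{ cluster of }x}\Big(\tfrac12\partial_B^2f(x)+\sum_{I\subseteq B}c_{|I|,|B\setminus I|}\,\nabla_{\mathbf 1_I-\mathbf 1_{B\setminus I}}f(x)\Big).$$
Here $\nabla_v$ is the one-sided directional derivative and $\partial_B$ is the derivative along $\mathbf 1_B$.

A *sticky system* is a continuous adapted process $X$ in $\mathbb R^n$ such that
$$f(t,X_t)-f(0,X_0)-\int_0^t(\partial_s+G)f(s,X_s)\,ds \tag{1}$$
is a local martingale for every piecewise smooth $f(t,x)$.

For $L=\infty$ we use the driftless Howitt–Warren process [HW] with characteristic measure $\nu$. It is a sticky system by Lemma 1. For $L<\infty$, the process $X \bmod L$ consists of $n$ particles with the same interaction on a circle of length $L$, and $X$ also records their windings.

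The *uniform* case is $\nu=\frac\theta2dx$. In that case
$$c_{i,j}=\frac\theta2\,\frac{(i-1)!\,(j-1)!}{(i+j-1)!}\quad(i,j\ge 1),\qquad c_{i,0}=c_{0,i}. \tag{2}$$

On a face $F$, let $\lambda_F$ be Lebesgue measure in coordinates consisting of one $x_i$ from each cluster. Put
$$m=\sum_F m_F\lambda_F,\qquad m_F=\prod_{B\text{ cluster of }F}\frac{(|B|-1)!}{\theta^{|B|-1}}.$$

### 1.2 Previous results

Le Jan and Raimond [LR] introduced the uniform model on the circle using Dirichlet forms. Howitt and Warren [HW] constructed the model on the line for general $\nu$.

For uniform $\nu$ on the line, Barraquand and Rychnovsky [BR] found the law of the extreme particle from arbitrary starting points. Brockington and Warren [BW] found the transition density of the decreasing rearrangement $Y$ of $X$, and proved that $Y$ is reversible. See Wagner [Wa] for further results on reversibility.

To my knowledge, [BW] is the strongest previous result on the transition law. It gives $\mathbb E_xf(X_t)$ only for symmetric $f$, and only on the line. Its authors point out that their method does not apply to $X$ itself. They also suggest, without proof, that only the uniform model is reversible or solvable by the Bethe ansatz.

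Related results for lattice models include joint moment formulas for the Beta polymer [BK] and transition probabilities on a ring for ASEP and $q$-TAZRP [LSW].

### 1.3 New results

Let $W$ be the group generated by the reflections in the walls. It is $S_n$ if $L=\infty$ and the affine symmetric group otherwise. The linear part of $w\in W$ is a permutation $\bar w$, acting by $\bar we_i=e_{\bar w(i)}$. A fundamental domain for $W$ is
$$C=\{z:\ z_1\ge\dots\ge z_n\ge z_1-L\}.$$

The *simple reflections* are the reflections in the facets of $C$. Each has an ordered *pair* $(a,b)$, defined by requiring $e_a-e_b$ to be the inward normal. The pairs are $(a,a+1)$, together with $(n,1)$ when $L<\infty$.

For $k\in(\mathbb R\setminus\{0\})^n$ put $\xi_j=\theta/(ik_j)$. Define elements $A_w(k)$ of the group algebra $\mathbb C[W]$ by
$$A_e=1,\qquad A_{ws}=A_w\,R_s(\xi_{\bar w(a)}-\xi_{\bar w(b)}),\qquad R_s(u)=\frac{us-1}{u+1}, \tag{3}$$
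where $s$ is simple with pair $(a,b)$. Section 4 shows that this is consistent.

Write $[g]A$ for the coefficient of $g$ in $A$. For $z,z'\in C$ and $g,h\in W$, set
$$p_t(gz,hz')=\sum_{w\in W}\int_{\mathbb R^n}e^{-t|k|^2/2+ik\cdot(wz-z')}\,[h^{-1}g]A_w(k)\,\frac{dk}{(2\pi)^n}. \tag{4}$$

**Theorem A (labelled transition density).** *Let $\nu$ be uniform and $L\in(0,\infty]$. Formula (4) defines a continuous function of $(t,x,y)\in(0,\infty)\times\mathbb R^n\times\mathbb R^n$, symmetric in $x$ and $y$, and*
$$0\le p_t(x,y)\le(2\pi t)^{-n/2}\sum_{w\in W}e^{-|wx-y|_\infty^2/2t}.$$
*Every sticky system is a Markov process, and for all $x\in\mathbb R^n$ and $t>0$,*
$$\mathbb P_x(X_t\in dy)=p_t(x,y)\,m(dy).$$
*In particular, for $L<\infty$ the transition density on the torus is $\sum_{M\in\mathbb Z^n}p_t(x,y+LM)$.*

To recover the theorem of [BW], let $\operatorname{sum}:\mathbb C[W]\to\mathbb C$ be the homomorphism that adds up the coefficients, and put $\mathsf a_w=\operatorname{sum}A_w$. This homomorphism sends $R_s(\xi_\alpha-\xi_\beta)$ to $S(k_\alpha,k_\beta)$, where
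$$S(p,q)=\frac{i\theta(p-q)-pq}{i\theta(p-q)+pq}.$$
For $\sigma\in S_n$, the recursion (3) therefore gives
$$\mathsf a_\sigma=\prod_{\substack{a<b\\ \sigma(a)>\sigma(b)}}S(k_{\sigma(b)},k_{\sigma(a)})=\operatorname{sgn}(\sigma)\prod_{a<b}\frac{\xi_{\sigma(a)}-\xi_{\sigma(b)}+1}{\xi_a-\xi_b+1}. \tag{5}$$

Let $W_z$ be the stabiliser of $z$, and put $\hat m(dz)=m(dz)/|W_z|$ on $C$. For $L=\infty$, $\hat m$ is the reference measure of [BW], and summing (4) over $h$ gives their formula.

For the next result, define
$$E_k(z)=\sum_{\sigma\in S_n}\mathsf a_\sigma(k)e^{ik\cdot\sigma z}\qquad(z\in C),$$
and extend it $W$-invariantly. We use the same notation for any number $r$ of variables, with $E_\emptyset=1$.

For $L<\infty$, a *Bethe set* is a set of $r\ge0$ distinct nonzero reals $k_1,\dots,k_r$ such that
$$Lk_j=2\pi N_j+2\sum_{l\ne j}\arctan\frac{k_jk_l}{\theta(k_j-k_l)}\quad\text{with all }N_j\in\mathbb Z. \tag{6}$$
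Let $\mathcal H_n$ be the space of symmetric functions in $L^2((\mathbb R/L\mathbb Z)^n,m)$, and let $P_t$ be the transition semigroup.

**Theorem B (spectrum on the circle).** *Let $\nu$ be uniform and $L<\infty$.*

1. *The map $k\mapsto\{N_1,\dots,N_r\}$ is a bijection from Bethe sets onto finite multisets of nonzero integers.*
2. *For a Bethe set $k$ of size $r\le n$, the function $\sum_{|I|=r}E_k(x_I)$ is an eigenfunction of $P_t$ with eigenvalue $e^{-t|k|^2/2}$. These functions are linearly independent and span a dense subspace of $\mathcal H_n$.*
3. *For every $n\ge2$, the spectral gap on $\mathcal H_n$ equals*
$$\min\{2\pi^2/L^2,\ \kappa^2\},\qquad\text{where }\kappa>0\text{ solves }\ L\kappa+2\arctan\frac{\kappa}{2\theta}=2\pi.$$

Thus the gap is smaller than that of one Brownian motion exactly when $\theta L<\frac{\pi}{\sqrt2}\cot\big(\pi-\frac\pi{\sqrt2}\big)\approx1.69$. That two particles determine the gap parallels the results of [CQS] for exchange models on finite graphs.

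**Theorem C (uniformity is necessary).** *Let $L=\infty$ and fix $n\ge 2$. The following are equivalent.*

- (a) *$\int x^j\nu(dx)=\frac{\theta}{2(j+1)}$ for $0\le j\le n-2$.*
- (b) *$X$ has a nonzero reversible Radon measure.*
- (c) *$Y$ has a nonzero reversible Radon measure.*
- (d) *For all $k$ in a set of positive Lebesgue measure, $Gf=-\frac12|k|^2f$ has a nonzero symmetric solution which on $C$ is a linear combination of the functions $e^{ik\cdot\sigma z}$, $\sigma\in S_n$.*

*In particular, each of (b), (c) and (d) holds for all $n$ if and only if $\nu$ is uniform.*

**Borrowed ideas.** The element $R_s$ is Yang's operator [Y], here with spectral parameter $\theta/(ik)$. The use of reflection groups follows Gutkin and Sutherland [GS], and the integral form of the kernel follows [TW, BW]. The noncommutative calculation in Lemma 2 is in the spirit of [P, BR]. The convexity argument in Section 6 is that of Yang and Yang [YY].

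## 2. Existence of sticky systems

By [HW], for $L=\infty$ and each starting point there is a continuous semimartingale $X$, unique in law, with the following two properties:

- $d\langle X^i,X^j\rangle=\mathbf 1_{\{X^i=X^j\}}dt$;
- $f(X_t)-\int_0^tGf(X_s)ds$ is a martingale whenever $f$ is continuous and linear on each alcove.

These laws form a Feller process and are covariant under permutations of the coordinates.

**Lemma 1.** *This process is a sticky system. Sticky systems also exist for $L<\infty$, from every starting point.*

*Proof.* For $\emptyset\ne I\subsetneq\{1,\dots,n\}$ put $\gamma_I(x)=(\min_Ix-\max_{I^c}x)_+$. Then
$$x=(\min x)\mathbf 1+\sum_I\gamma_I(x)\mathbf 1_I,$$
and the sets $I$ with $\gamma_I(x)>0$ form a chain. Let $\Gamma=(\min x,(\gamma_I)_I)$. Its components $\Gamma_a$ are continuous and linear on each alcove.

We first write a piecewise smooth $f$ as a smooth function of $\Gamma$. For a chain $\tau$, possibly empty, the function
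$$f^\tau(t,c,g)=f\Big(t,\ c\mathbf 1+\sum_{I\in\tau}g_I\mathbf 1_I\Big)$$
is smooth for $g\ge0$. Put
$$\Phi=\sum_{\text{chains }\sigma}\ \sum_{\tau\subseteq\sigma}(-1)^{|\sigma\setminus\tau|}f^\tau.$$
If $g$ is supported on a chain $\sigma_0$, the inner sum vanishes unless $\sigma\subseteq\sigma_0$. Möbius inversion then gives $\Phi=f^{\sigma_0}$ at such points. Hence $f(t,x)=\Phi(t,\Gamma(x))$.

Each $\Gamma_a(X)$ is a semimartingale with drift $G\Gamma_a(X)dt$. On a face $F$, $\Gamma_a$ agrees with a linear function $\ell_a$. By the occupation times formula, the quadratic variation of $\Gamma_a(X)-\ell_a(X)$ does not charge $\{t:X_t\in F\}$. Summing over faces gives
$$d\langle\Gamma_a(X),\Gamma_b(X)\rangle=\sum_B\partial_B\Gamma_a(X)\,\partial_B\Gamma_b(X)\,dt.$$
Itô's formula for $\Phi(t,\Gamma(X_t))$ and the chain rule now give (1).

Let $L<\infty$. On $\{\max x-\min x<L\}$, the walls and $G$ are the same as for $L=\infty$. Every point has a translate by $L\mathbb Z^n$ with $\max x-\min x\le L-L/n$. Run the line process from that translate until some coordinate has moved by $L/(4n)$, translate back, and repeat. The coordinates are Brownian motions, so the restart times do not accumulate. The resulting process satisfies (1). ∎

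In Sections 3–6 we take $\nu$ uniform, except in Lemma 6.

## 3. The two-body condition

For piecewise smooth $f$, write $f_g(z)=f(gz)$ for $z\in C$ and $g\in W$. We say that $f$ satisfies the *two-body condition* if
$$\partial_a\partial_bf_g+\tfrac\theta2(\partial_a-\partial_b)(f_g+f_{gs})=0\quad\text{on }\{z\in C:sz=z\} \tag{7}$$
for every $g$ and every simple $s$ with pair $(a,b)$.

**Lemma 2.** *Suppose that $f$ satisfies (7), and that $\Delta f$, computed in the alcoves, extends continuously to $\mathbb R^n$. Then $Gf=\frac12\Delta f$ everywhere.*

*Proof.* By $W$-invariance it suffices to consider a point $z\in C$. Let $\varphi$ be the average of $f_h$ over $h\in W_z$. For each simple $s\in W_z$, averaging (7) gives
$$\partial_a\partial_b\varphi+\theta(\partial_a-\partial_b)\varphi=0\quad\text{on the facet of }s. \tag{8}$$

Each cluster $B$ of $z$ can be listed so that consecutive indices form the pair of a simple reflection fixing $z$. When considering $B$, relabel its indices $1,\dots,d$ in this order.

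The linear parts of $W_z$ are all the permutations that preserve each cluster. So the average of $\nabla_{\mathbf 1_I-\mathbf 1_{B\setminus I}}f(z)$ over subsets $I\subset B$ of size $r$ is $(\sum_{j\le r}\partial_j-\sum_{j>r}\partial_j)\varphi(z)$. Also $\partial_B^2f(z)=\partial_B^2\varphi(z)$ and $\Delta f(z)=\Delta\varphi(z)$.

By (2), the terms $I=\emptyset$ and $I=B$ cancel, and $\binom drc_{r,d-r}=\frac\theta2(\frac1r+\frac1{d-r})$. With $H_j=\sum_{i\le j}1/i$, the contribution of $B$ to $(Gf-\frac12\Delta f)(z)$ is therefore
$$\sum_{1\le i<j\le d}\partial_i\partial_j\varphi(z)+\theta\sum_{j=1}^d(H_{d-j}-H_{j-1})\,\partial_j\varphi(z). \tag{9}$$

To a word of length $d$ in the letters $O,D$, assign the number $\big(\prod_j\theta^{-1}\partial_j\big)\varphi(z)$, where $j$ runs over the positions of the letters $D$. Differentiating (8) in variables other than $a,b$ shows that this linear functional respects the relation $OD=DO+DD$ at any position in a word.

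Modulo this relation,
$$O^rD=DO^r+rDO^{r-1}D.$$
Indeed, assuming this for $r$, we get
$$O^{r+1}D=(DO+DD)(O^r+rO^{r-1}D)=DO^{r+1}+rDO^rD+D\cdot O^rD.$$
Thus $\partial_i\partial_j\varphi(z)=\frac\theta{j-i}(\partial_j-\partial_i)\varphi(z)$ for $i<j$. Summing over $i<j$ shows that (9) vanishes. ∎

Let $\mathcal D=\partial_1\cdots\partial_n$, computed in the alcoves. For a box $Q=\prod_i(a_i,b_i]$, let $\square_Qf$ be the result of taking the difference between $x_i=b_i$ and $x_i=a_i$ in every variable.

**Lemma 3.** *If $f$ satisfies (7), then $\mathcal Df$ extends continuously to $\mathbb R^n$, and $\square_Qf=\int_Q\mathcal Df\,dm$.*

*Proof.* Consider a point on exactly one wall, where $x_i\equiv x_j$. Let $f^+$ and $f^-$ be the restrictions of $f$ to the sides where $x_i-x_j$ is larger and smaller, respectively. Their tangential derivatives agree on the wall, so (7) reads
$$\partial_i\partial_jf^+=\partial_i\partial_jf^-=\theta(\partial_if^--\partial_if^+). \tag{10}$$

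Let $g_r=\partial_1\cdots\partial_rf$. By tangential differentiation, $g_r$ is continuous across walls with $i,j>r$. By (10), it is also continuous across walls with $i,j\le r$. So $g_r$ extends continuously to the complement of the walls with $i\le r<j$.

When $x_{r+1}$ increases through a point equivalent to $x_i$, with $i\le r$, (10) shows that $g_r$ jumps by $\theta^{-1}g_{r+1}$.

Suppose that the $2n$ endpoints of $Q$ are pairwise inequivalent, and fix $x_j\in\{a_j,b_j\}$ for $j>r+1$. For generic $x_1,\dots,x_r$ we obtain
$$g_r\Big|_{x_{r+1}=a_{r+1}}^{x_{r+1}=b_{r+1}}=\int_{(a_{r+1},b_{r+1}]}g_{r+1}\,\Big(dx_{r+1}+\theta^{-1}\sum_{i\le r}\sum_{y\equiv x_i}\delta_y(dx_{r+1})\Big).$$
By continuity this holds whenever none of $x_1,\dots,x_r$ is equivalent to an endpoint, even if some of them are equivalent to each other.

Now iterate over $r=0,\dots,n-1$. The product of the measures in brackets is $m$, because a cluster of size $d$ receives weight $\prod_{j=1}^{d-1}(j/\theta)$. General boxes follow by continuity in the endpoints. ∎

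## 4. The kernel

Direct multiplication gives $R_s(u)R_s(-u)=1$. If $ss's=s'ss'$, it also gives
$$R_s(u)R_{s'}(u+v)R_s(v)=R_{s'}(v)R_s(u+v)R_{s'}(u).$$
When $s,s'$ have pairs $(a,b),(b,c)$ with $a,b,c$ distinct, apply this with $u=\xi_{\bar w(a)}-\xi_{\bar w(b)}$ and $v=\xi_{\bar w(b)}-\xi_{\bar w(c)}$. Factors with disjoint pairs commute. So (3) respects all Coxeter relations of $W$, and $A_w$ is well defined. It satisfies
$$A_{ww'}(k)=A_w(k)A_{w'}(\bar w^{-1}k). \tag{11}$$

For $z,z'\in C$ put
$$I_w(t,z,z')=\int e^{-t|k|^2/2+ik\cdot(wz-z')}A_w(k)\frac{dk}{(2\pi)^n},\qquad U_t(z,z')=\sum_{w\in W}I_w(t,z,z').$$

**Lemma 4.** *With $v=wz-z'$,*
$$\|I_w\|_{\ell^2(W)}\le(2\pi t)^{-n/2}e^{-|v|_\infty^2/2t}.$$
*Each derivative of $I_w$ in $(t,z,z')$ obeys the same bound times a polynomial in $|v|_\infty$. This holds uniformly in $w$ and locally uniformly in $t>0$.*

*Proof.* By continuity, assume that $z,z'$ lie in the interior of $C$.

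A reduced word for $w$ gives a sequence of adjacent alcoves from $C$ to $wC$. It crosses each wall separating these two alcoves once, and no other wall. By (3), a crossing that decreases $x_\alpha-x_\beta$ contributes a factor $R_s(\xi_\alpha-\xi_\beta)$ to $A_w$. That wall separates $z'$ from $wz$, so
$$v_\alpha<v_\beta\quad\text{for every factor }R_s(\xi_\alpha-\xi_\beta)\text{ of }A_w. \tag{12}$$

We have
$$R_s(u)=\frac{u-1}{u+1}\cdot\frac{1+s}2-\frac{1-s}2.$$
So multiplication by $R_s(u)$ is a contraction of $\ell^2(W)$ when $\operatorname{Re}u\ge0$. Since $\operatorname{Re}\xi_j=-\theta\operatorname{Im}k_j/|k_j|^2$, this applies to $u=\xi_\alpha-\xi_\beta$ whenever $\operatorname{Im}k_\alpha\le0\le\operatorname{Im}k_\beta$.

Choose $j$ with $|v_j|=|v|_\infty$, and keep the other $k_l$ real and nonzero. If $v_j\ge0$, then by (12) the index $j$ never occurs as $\alpha$. So $A_w$ is a rational function of $k_j$ with norm at most one on the closed upper half-plane. If $v_j<0$, then $j$ never occurs as $\beta$, and the same holds on the lower half-plane.

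In both cases we may shift the $k_j$ contour to $\mathbb R+iv_j/t$. There the exponential has modulus $e^{-t|\operatorname{Re}k|^2/2-v_j^2/2t}$, which gives the bound. Derivatives only insert polynomials in $k$. ∎

The points $wz$, counted with multiplicity, form $n!$ cosets of a fixed lattice, which is trivial if $L=\infty$. So $\sum_we^{-c|wz-z'|_\infty^2}$ is bounded uniformly in $z,z'$ for each $c>0$. In particular, the series $U_t$ converges locally uniformly together with all its derivatives.

**Lemma 5.** *The function $p_t(gz,hz')=[h^{-1}g]U_t(z,z')$ is well defined, real, symmetric and jointly continuous, and $|p_t|$ obeys the upper bound in Theorem A. As a function of $(t,x)$, it is piecewise smooth, satisfies (7), and solves $\partial_tp=\frac12\Delta p$ in every alcove.*

*Proof.* Let $s$ be simple with pair $(a,b)$, and group the terms $w$ and $ws$. Put $p=k_{\bar w(a)}$, $q=k_{\bar w(b)}$ and $u=i\theta(p-q)/(pq)$. The dependence of these two terms on $z$ is
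$$\psi(z)=A_w\big(e^{ik\cdot wz}+R_s(u)e^{ik\cdot wsz}\big).$$
We have
$$1+R_s(u)=\frac{u(1+s)}{u+1},\qquad(1-R_s(u))(1+s)=\frac{2(1+s)}{u+1}.$$
Hence, at points with $sz=z$, we get $\psi s=\psi$ and
$$\partial_a\partial_b\psi+\tfrac\theta2(\partial_a-\partial_b)\psi\,(1+s)=e^{ik\cdot wz}A_w\frac{1+s}{u+1}\big(-pqu+i\theta(p-q)\big)=0. \tag{13}$$
Both identities pass to $U_t$.

Let $*$ be the antilinear involution with $g^*=g^{-1}$. For real $k$ each factor in (3) is unitary, so (11) gives $A_w(k)^*=A_{w^{-1}}(\bar w^{-1}k)$. The substitution $k'=\bar w^{-1}k$ then yields $U_t(z,z')^*=U_t(z',z)$. In particular $sU_t(z,z')=U_t(z,z')$ when $sz'=z'$.

The stabiliser of a point of $C$ is generated by the simple reflections fixing it. Therefore $p_t$ is well defined and continuous.

The coefficients of $A_w(-k)$ are the complex conjugates of those of $A_w(k)$. So $p_t$ is real, and hence symmetric. Taking coefficients in (13) gives (7). The heat equation holds term by term, and the bound follows from Lemma 4. ∎

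## 5. Proof of Theorem A

We first identify the law of $X_t$ off the walls. The following lemma then recovers its mass on the walls. It holds for every $\nu$.

**Lemma 6.** *Let $\mu$ be a Radon measure and $\mu'$ a signed Radon measure. Suppose that $\int Gf\,d\mu=\int f\,d\mu'$ for all compactly supported piecewise smooth $f$.*

*Let $F$ be a face with a cluster $I\sqcup J$, where $I,J\neq\emptyset$. Let $F'$ be the face reached by moving the particles in $I$ slightly upwards. Suppose that on each face $T$ with $\dim T>\dim F$ we have $\mu|_T=\rho_T\lambda_T$, with $\rho_T$ continuous on $\overline T$. Then*
$$2c_{|I|,|J|}\,\mu|_F=\rho_{F'}\lambda_F.$$

*Proof.* Fix $x^0\in F$ and an open ball $N$ about $x^0$ that meets only walls through $x^0$. On $N$ put
$$\gamma(x)=\Big(\min_{i\in I}(x_i-x^0_i)-\max_{j\in J}(x_j-x^0_j)\Big)_+.$$
On each face, $\gamma$ is affine and is either positive or identically zero. Where $\gamma=0$, every $\partial_B\gamma$ vanishes. Where $\gamma>0$, we have $\sum_B(\partial_B\gamma)^2=2$.

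For $\chi\in C_c^\infty(N)$, take $f=\varepsilon\chi\,(1-e^{-\gamma/\varepsilon})$. Then
$$Gf=\chi\, G\gamma\ \text{ on }\{\gamma=0\},\qquad Gf=-\chi\,\varepsilon^{-1}e^{-\gamma/\varepsilon}+O(\varepsilon+e^{-\gamma/\varepsilon})\ \text{ on }\{\gamma>0\}.$$
Since $f\to0$ uniformly, dominated convergence gives
$$\int_{\{\gamma=0\}}\chi\,G\gamma\,d\mu=\lim_{\varepsilon\downarrow0}\sum_T\int_T\chi\,\varepsilon^{-1}e^{-\gamma/\varepsilon}\rho_T\,d\lambda_T.$$
The sum is over the faces $T$ that meet $N$ and on which $\gamma>0$. All of these have dimension greater than $\dim F$.

On such a face, $\gamma$ is the gap between two adjacent clusters. Let $T^0$ be the face obtained by merging them. Near $x^0$, gap coordinates give $\lambda_T=\lambda_{T^0}\otimes d\gamma$, so the term $T$ converges to $\int\chi\rho_T\,d\lambda_{T^0}$. Hence, as measures on $N$,
$$\mathbf 1_{\{\gamma=0\}}\,G\gamma\cdot\mu=\sum_T\rho_T\lambda_{T^0}.$$

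Restrict this identity to $F$. We have $T^0=F$ only for $T=F'$. On $F$, the only direction contributing to $G\gamma$ is $\mathbf 1_I-\mathbf 1_J$, so $G\gamma=2c_{|I|,|J|}$ there. ∎

Now let $X$ be a sticky system with any initial law $\pi$. Put $q_t(y)=\int p_t(x,y)\pi(dx)$, which is jointly continuous.

**Step 1: the law off the walls.** Let $\varphi$ be smooth with compact support in the interior of $hC$. Put $f(t,x)=\int p_t(x,y)\varphi(y)dy$.

By Lemma 5, $f$ satisfies (7) and $\Delta f=2\partial_tf$ is continuous. So Lemma 2 gives $\partial_tf=Gf$. Since $f$ is bounded for $t$ in compact subsets of $(0,\infty)$, (1) yields
$$\mathbb Ef(\varepsilon,X_t)=\mathbb Ef(t+\varepsilon,X_0). \tag{14}$$

We claim that $f(\varepsilon,\cdot)\to\varphi$ uniformly as $\varepsilon\downarrow0$. The term $w=e$ of $f(\varepsilon,gz)$ is $\mathbf 1_{\{g=h\}}$ times the Gaussian smoothing of $\varphi\circ h$ at $z$. It converges uniformly to $\varphi(gz)$.

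For $w\neq e$, $z\in C$ and $hz'\in\operatorname{supp}\varphi$, we have $|wz-z'|_\infty\ge\delta$ for a fixed $\delta>0$. For $\varepsilon\le1$, Lemma 4 bounds the total contribution of these terms by
$$\|\varphi\|_1(2\pi\varepsilon)^{-n/2}e^{-\delta^2/4\varepsilon}\sup_{z,z'}\sum_we^{-|wz-z'|_\infty^2/4}.$$
This tends to zero, which proves the claim.

Letting $\varepsilon\downarrow0$ in (14) shows that $X_t$ has Lebesgue density $q_t$ on every alcove.

**Step 2: the law on the walls.** Take $0\le\zeta\in C_c^\infty(0,\infty)$, and put
$$\mu=\int\zeta(t)\,\mathbb P(X_t\in\cdot)\,dt,\qquad \rho=\int\zeta(t)q_t\,dt.$$
By (1), Lemma 6 applies with $\mu'=-\int\zeta'(t)\,\mathbb P(X_t\in\cdot)\,dt$.

Formula (2) says exactly that $m_{F'}=2c_{|I|,|J|}m_F$. Starting from Step 1, downward induction on $\dim F$ therefore gives $\mu=\rho\,m$.

For $\varphi\in C_c(\mathbb R^n)$, both $\mathbb E\varphi(X_t)$ and $\int\varphi q_t\,dm$ are continuous in $t>0$. Since $\zeta$ was arbitrary, they are equal. Thus $X_t$ has law $q_t\,m$.

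Taking $\pi=\delta_x$ and using continuity gives $p_t\ge0$. Finally, $X_{s+\cdot}$ conditioned on an event of positive probability in $\mathcal F_s$ is again a sticky system. Applying the result to it gives the Markov property. ∎

**Corollary (mixed moments of the flow).** *Let $L=\infty$ and let $K$ be the uniform Howitt–Warren flow of kernels. Put $\Psi_k(gz)=\sum_w e^{ik\cdot wz}[g]A_w(k)$. For every $x\in C$ and every box $Q=\prod_j(a_j,b_j]$,*
$$\mathbb E\prod_{j=1}^nK_{0,t}\big(x_j,(a_j,b_j]\big)=\int e^{-t|k|^2/2-ik\cdot x}\,\frac{\square_Q\Psi_k}{\prod_j(ik_j)}\,\frac{dk}{(2\pi)^n}.$$

*Proof.* The left side is $\mathbb P_x(X_t\in Q)=\int_Qp_t(y,x)m(dy)$. By the proof of Lemma 5, $\Psi_k$ is piecewise smooth and satisfies (7). Also $|\Psi_k|\le n!$ and $\mathcal D\Psi_k=\prod_j(ik_j)\Psi_k$. Apply Fubini's theorem and Lemma 3. ∎

## 6. Proof of Theorem B

Throughout this section, $\eta_j=-\theta/k_j$.

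### 6.1 Classification of Bethe sets

Order a set of distinct nonzero reals so that
$$\eta_1<\dots<\eta_a<0<\eta_{a+1}<\dots<\eta_r.$$
The argument of the arctangent in (6) is $1/(\eta_j-\eta_l)$. Since $2\arctan(1/u)=\pi\operatorname{sgn}u-2\arctan u$, equation (6) becomes
$$\Theta(\eta_j)=\pi(2N_j+2j-r-1),\qquad\Theta(u)=-\frac{L\theta}u+2\sum_l\arctan(u-\eta_l). \tag{15}$$

The function $\Theta$ is strictly increasing on each half-line. So the integers $N_j$ are nondecreasing on $j\le a$ and on $j>a$. The signs in (6) give $N_1>0$ if $a\ge1$, and $N_r<0$ if $a<r$. Hence
$$1\le N_1\le\dots\le N_a,\qquad N_{a+1}\le\dots\le N_r\le-1. \tag{16}$$

Conversely, each multiset of nonzero integers has exactly one listing of the form (16). For that listing, (15) is the critical point equation of
$$V(\eta)=-L\theta\sum_j\log|\eta_j|+\sum_{j<l}\phi(\eta_j-\eta_l)-\pi\sum_j(2N_j+2j-r-1)\eta_j$$
on the orthant $\{\eta: N_j\eta_j<0\text{ for all }j\}$. Here $\phi(u)=2u\arctan u-\log(1+u^2)$.

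The function $V$ is strictly convex. We have $\phi(u)\ge\pi|u|-2-\log(1+u^2)$ and $\sum_j(2j-r-1)\eta_j\le\sum_{j<l}|\eta_j-\eta_l|$. Therefore
$$V(\eta)\ge\sum_j\big(2\pi|\eta_j|-L\theta\log|\eta_j|\big)-O\big(\log(2+|\eta|)\big).$$
So $V\to\infty$ at infinity and at the boundary of the orthant, and $V$ has exactly one critical point. By (15), (16) and the monotonicity of $\Theta$, its coordinates are strictly increasing. This proves part 1.

### 6.2 Bethe sets give eigenfunctions

Let $\widehat W=S_n\ltimes L\mathbb Z^n$, and let $\tau_M$ be translation by $LM$. Put $\omega z=(z_n+L,z_1,\dots,z_{n-1})$. Then $\omega C=C$ and $\widehat W=\bigsqcup_{j\in\mathbb Z}\omega^jW$. Elements of $\mathcal H_n$ are $\widehat W$-invariant functions on $\mathbb R^n$.

By the proof of Lemma 4, $\mathsf a_w$ is a product of one factor $S(k_\alpha,k_\beta)$ for each wall separating $C$ from $wC$. The indices are ordered so that $x_\alpha-x_\beta$ is smaller on the side of $wC$. Use this rule to define $\mathsf a_w$ for all $w\in\widehat W$. Then
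$$\mathsf a_{ws}=\mathsf a_wS(k_{\bar w(a)},k_{\bar w(b)}),\qquad \mathsf a_{w\omega}=\mathsf a_w,\qquad \mathsf a_{\omega w}(\bar\omega k)=\mathsf a_w(k). \tag{17}$$

Since $S(p,q)S(q,p)=1$, for $x$ in the interior of $wC$ we can write
$$\mathsf a_w=\prod_{j<l}S(k_l,k_j)^{\lfloor(x_j-x_l)/L\rfloor}.$$
Also $S(k_l,k_j)=-e^{2i\arctan(\eta_j-\eta_l)}$. It follows that
$$\mathsf a_{\tau_Mw}\,e^{ik\cdot\tau_Mwz}=e^{iM\cdot Z(k)}\,\mathsf a_w\,e^{ik\cdot wz}, \tag{18}$$
where
$$Z_j(k)=Lk_j+\sum_{l\ne j}\big(2\arctan(\eta_j-\eta_l)-\pi\big).$$

For distinct nonzero $k_1,\dots,k_n$, condition (6) is equivalent to $Z(k)\in2\pi\mathbb Z^n$. In that case (18) shows that, on $C$, $E_k(z)$ is the sum of $\mathsf a_we^{ik\cdot wz}$ over $w\in L\mathbb Z^n\backslash\widehat W$.

Replacing $w$ by $w\omega$ shows that $E_k$ is $\widehat W$-invariant. Pairing $w$ with $ws$, as in (13), shows that it satisfies (7). By Lemma 2 and (1), $P_tE_k=e^{-t|k|^2/2}E_k$.

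The relation $c_{i,j}=c_{i+1,j}+c_{i,j+1}$ shows that $G$ acts on functions of $x_I$ as the $|I|$-particle operator. So, for each Bethe set of size $r\le n$, the function
$$E_k^{(n)}(x)=\sum_{|I|=r}E_k(x_I)$$
is an eigenfunction with eigenvalue $e^{-t|k|^2/2}$.

On $C$, this function is a nonzero combination of exponentials whose frequencies are rearrangements of $(k,0,\dots,0)$. Different Bethe sets give disjoint sets of frequencies. Hence these functions are linearly independent.

### 6.3 Completeness

By Theorem A, $P_t$ has a bounded symmetric kernel on the torus, where $m$ is finite. So $P_t$ is compact and self-adjoint on $\mathcal H_n$. It is strongly continuous because the paths are continuous. Hence $\mathcal H_n$ has an orthonormal basis of functions $f$ with $P_tf=e^{-\lambda t}f$.

We show by induction on $n$ that each such $f$ is a finite combination of the $E_k^{(n)}$. The case $n=1$ is Fourier series.

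Since $f=e^{\lambda t}P_tf$, Lemmas 4 and 5 show that $f$ is piecewise smooth and satisfies (7). The plan is to compute $\mathcal Df$ by Poisson summation, and then to treat the kernel of $\mathcal D$ using Lemma 3.

**Unfolding.** The bounded set $C_0=\{z\in C:0\le\sum_j z_j<L\}$ is a fundamental domain for the action of $\omega$ on $C$. So for $z\in C$,
$$P_tf(z)=\int_{C_0}v_t(z,z')f(z')\,\hat m(dz'),\qquad v_t(z,z')=\sum_{j\in\mathbb Z}\sum_{h\in W}p_t(z,h\omega^jz').$$

If $w$ has length $\ell$, then $A_w$ is supported on a fixed set of at most $2^\ell$ group elements. Counting separating walls gives $\ell=O(1+|wz-z''|_\infty)$ for all $z,z''\in C$. By Lemma 4, the sums over $j,h,w$ thus converge absolutely, also after differentiation. The last identity in (17) now gives
$$v_t(z,z')=\sum_{w\in\widehat W}\int e^{-t|k|^2/2+ik\cdot(wz-z')}\mathsf a_w(k)\frac{dk}{(2\pi)^n}.$$

Apply $\mathcal D$ in $z$ and use (18). We obtain the absolutely convergent series
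$$\mathcal Dv_t(z,z')=\sum_{M\in\mathbb Z^n}\int b(k)\,e^{iM\cdot Z(k)}\frac{dk}{(2\pi)^n}, \tag{19}$$
where
$$b(k)=e^{-t|k|^2/2-ik\cdot z'}E_k(z)\prod_j(ik_j).$$

**Poisson summation.** Fix an open orthant $\mathcal O$ of $k$-space. As a function of $\eta$, $Z$ is the gradient of a function with positive definite Hessian, as in Section 6.1. So $Z$ is a diffeomorphism from $\mathcal O$ onto an open set.

Its Jacobian matrix in $k$ is $L\,\mathrm{Id}+H\operatorname{diag}(\theta/k_j^2)$, where $H\succeq0$ is the Hessian of $\sum_{j<l}\phi(\eta_j-\eta_l)$. Hence its determinant $J(k)$ is at least $L^n$. Moreover, $Z(k)-Lk$ is bounded.

Define $b_{\mathcal O}=(b/J)\circ Z^{-1}$ on $Z(\mathcal O)$, and $b_{\mathcal O}=0$ elsewhere. This function has Gaussian decay.

It is also continuous. Indeed, suppose that points of $Z(\mathcal O)$ converge to a point outside $Z(\mathcal O)$. Their preimages are bounded and have no accumulation point in $\mathcal O$. So $\prod_jk_j\to0$ along the preimages, and hence $b\to0$.

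The $2\pi$-periodisation of $\sum_{\mathcal O}b_{\mathcal O}$ is therefore continuous. Its Fourier coefficients are the terms of (19), which are absolutely summable. Evaluating it at the origin gives
$$\mathcal Dv_t(z,z')=\sum_{k:\ Z(k)\in2\pi\mathbb Z^n}\frac{b(k)}{J(k)},$$
where $k$ ranges over vectors with nonzero entries. The number of such $k$ in a ball grows at most polynomially with its radius.

Integrating against $f\,d\hat m$ gives
$$e^{-\lambda t}\,\mathcal Df(z)=\sum_ke^{-t|k|^2/2}\,\beta_k\,\mathcal DE_k(z)\qquad(t>0),$$
with bounded constants $\beta_k$ that do not depend on $t$ or $z$. By uniqueness of Dirichlet series,
$$\mathcal Df=\sum_{|k|^2=2\lambda}\beta_k\,\mathcal DE_k,$$
and this sum is finite.

By (5), $E_k\prod_{a<b}(\xi_a-\xi_b+1)$ is alternating in $k$. So $E_k$ vanishes if two entries of $k$ agree, and permuting $k$ only rescales it. Thus every nonzero term in the sum comes from a Bethe set of size $n$.

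**The remainder.** The function $f_0=f-\sum_{|k|^2=2\lambda}\beta_kE_k$ satisfies $P_tf_0=e^{-\lambda t}f_0$, condition (7), and $\mathcal Df_0=0$. Lemma 3, applied to the box with corners $0$ and $x\in(0,L]^n$, expresses $f_0(x)$ as a sum of functions of proper subsets of the variables. By symmetry,
$$f_0=\Lambda g,\qquad \Lambda g(x)=\sum_{i=1}^ng\big((x_j)_{j\ne i}\big),$$
for some continuous $g\in\mathcal H_{n-1}$.

The map $\Lambda$ is injective on continuous symmetric functions. To see this, evaluate $\Lambda g$ at $(x_1,\dots,x_r,0,\dots,0)$ and induct on $r$. Also $P_t\Lambda=\Lambda P_t$, since any $n-1$ coordinates form a sticky system.

Hence $P_tg=e^{-\lambda t}g$. By induction, $g$ is a finite combination of the $E_k^{(n-1)}$. Since $\Lambda E_k^{(n-1)}=(n-r)E_k^{(n)}$, part 2 follows.

### 6.4 The gap

The Bethe sets $\{2\pi/L\}$ and $\{\kappa,-\kappa\}$ have $\frac12|k|^2$ equal to $2\pi^2/L^2$ and $\kappa^2$, respectively. We show that no nonempty Bethe set gives a value below both.

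Suppose first that all $k_j$ have the same sign. Equation (6) for the entry of largest modulus gives $\max_j|k_j|\ge2\pi/L$. So $\frac12|k|^2\ge2\pi^2/L^2$.

Otherwise, use the ordering of Section 6.1. Put $p=k_a>0$, $q=-k_{a+1}>0$ and $\bar k=(p+q)/2$. By (15) and (16),
$$2\pi\le\Theta(\eta_a)-\Theta(\eta_{a+1})\le L(p+q)-4\arctan(\eta_{a+1}-\eta_a).$$
We have $\eta_{a+1}-\eta_a=\theta(1/p+1/q)\ge2\theta/\bar k$. Hence
$$L\bar k\ge\pi+2\arctan\frac{2\theta}{\bar k}=2\pi-2\arctan\frac{\bar k}{2\theta},$$
so $\bar k\ge\kappa$. Therefore $\frac12|k|^2\ge\frac12(p^2+q^2)\ge\bar k^2\ge\kappa^2$. This proves part 3. ∎

## 7. Proof of Theorem C

Let $c^{\rm u}_{i,j}$ and $G^{\rm u}$ refer to the uniform measure with the same $\theta$. The polynomials $x^{j-1}(1-x)^{n-j-1}$, $1\le j<n$, form a basis of the polynomials of degree at most $n-2$. So (a) is equivalent to
$$c_{j,n-j}=c^{\rm u}_{j,n-j}\qquad(1\le j<n). \tag{20}$$

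**(a) implies (b) and (d).** Under (a), $G=G^{\rm u}$ for $n$ particles. Theorem A then shows that $m$ is reversible. By (13) and Lemma 2, $E_k$ is a solution as in (d) whenever $k$ has distinct nonzero entries.

**(b) implies (c).** Take the image of the reversible measure under decreasing rearrangement.

**(c) implies (a).** Let $\mu_0$ be reversible for $Y$. Differentiating the reversibility identity at $t=0$ gives
$$\int(\varphi\Delta\psi-\psi\Delta\varphi)\,d\mu_0=0$$
for smooth $\varphi,\psi$ with compact support in the interior of $C$.

Choosing $\psi=1$, and then $\psi=x_j$, near $\operatorname{supp}\varphi$ gives $\int\Delta\varphi\,d\mu_0=0$ and $\int x_j\Delta\varphi\,d\mu_0=0$. Applying the first identity to $x_j\varphi$ gives $\int\partial_j\varphi\,d\mu_0=0$. So $\mu_0$ has constant density in the interior of $C$.

Let $\mu$ be the permutation-invariant measure on $\mathbb R^n$ whose rearrangement is $\mu_0$. The measure $\mu P_t$ is also permutation invariant with rearrangement $\mu_0$, so $\mu P_t=\mu$. By (1), $\int Gf\,d\mu=0$ for all compactly supported piecewise smooth $f$.

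For each $d\ge2$, at least one $c_{i,d-i}$ with $0<i<d$ is positive, because $\nu\ne0$. So Lemma 6 and downward induction on dimension give $\mu|_F=\rho_F\lambda_F$ for constants $\rho_F\ge0$. Moreover, for every splitting,
$$2c_{|I|,|J|}\,\rho_F=\rho_{F'}. \tag{21}$$

The common density $\rho$ on the alcoves is positive, since otherwise $\mu=0$. By (21), all $\rho_F$ are then positive, and so are all $c_{i,j}$ with $i,j\ge1$ and $i+j\le n$.

Define $\alpha_1=1$ and $\alpha_{i+1}=\alpha_i/(2c_{i,1})$. Splitting off one particle at a time gives $\rho_F=\rho\prod_B\alpha_{|B|}$. Then (21) yields
$$2c_{i,j}=\frac{\alpha_i\alpha_j}{\alpha_{i+j}}\qquad(i+j\le n).$$
The relation $c_{i,1}=c_{i+1,1}+c_{i,2}$ becomes
$$\frac{\alpha_{i+2}}{\alpha_{i+1}}=\frac{\alpha_{i+1}}{\alpha_i}+\alpha_2\qquad(i+2\le n).$$
Since $\alpha_2=1/\theta$, we get $\alpha_i=(i-1)!\,\theta^{1-i}$ for $i\le n$. This gives (20).

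**(d) implies (a).** We may assume that $k$ has distinct nonzero entries. At points on exactly one wall we have $G=G^{\rm u}$, so the solution $f$ satisfies (7).

On the wall of a simple reflection $s$, the exponentials indexed by $\sigma$ and $\sigma'$ coincide only if $\sigma'\in\{\sigma,\sigma s\}$. So (7) forces the coefficients of $f$ to obey the recursion for $\mathsf a_\sigma$. Thus $f$ is a nonzero multiple of $E_k$.

Since also $G^{\rm u}E_k=-\frac12|k|^2E_k$, we have $(G-G^{\rm u})E_k(0)=0$. On symmetric functions, $G-G^{\rm u}$ at the origin is a first-order operator $\sum_jd_j\partial_j$, with derivatives taken in $C$. Its coefficients satisfy
$$d_j-d_{j+1}=2\binom nj\big(c_{j,n-j}-c^{\rm u}_{j,n-j}\big).$$

By (5), for a set of $k$ of positive measure,
$$\sum_{\sigma\in S_n}\operatorname{sgn}(\sigma)\prod_{a<b}\big(\xi_{\sigma(a)}-\xi_{\sigma(b)}+1\big)\sum_j\frac{d_j}{\xi_{\sigma(j)}}=0.$$
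This is therefore an identity of rational functions of $\xi$.

Substitute $\xi_j=y-j$. Every $\sigma\ne e$ has indices $a<b$ with $\sigma(a)=\sigma(b)+1$, so its term vanishes. The product for $\sigma=e$ is nonzero. Thus $\sum_jd_j/(y-j)=0$ identically in $y$, and all $d_j$ vanish. This gives (20). ∎
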